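\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\title{Exponential lower bounds for $F$-signature under torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ba}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
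\DeclareMathOperator{\Int}{int}
\newcommand{\nvol}{\widehat{\vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{setting}[thm]{Situation}
\newtheorem*{cl}{Claim}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Zhuang conjectured that, as $p\to\infty$, the $F$-signature of the mod $p$ reductions of an $n$-dimensional complex klt singularity is at least its volume density. Trung and Truong proved this up to a factor $n!$. We replace $n!$ by $(4(k+1)/e)^n$ when the singularity, or its K-polystable degeneration, has a torus action of complexity $k$. In bounded complexity, the $n$-th roots of the two invariants are thus comparable independently of the dimension. We also determine the optimal constant for toric pairs in terms of convex bodies. This shows that Zhuang's conjecture would give the conjectured exponential rate for the Kovner--Besicovitch measure of symmetry.
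\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

$F$-signature and normalized volume are two ways of assigning a size to a mild singularity. The first belongs to characteristic $p>0$. For an $F$-finite local domain $B$, it is the limiting proportion of free summands in the Frobenius pushforwards of $B$ (see \cite{HL02}, \cite{Tucker12}), and it is positive exactly when $B$ is strongly $F$-regular \cite{AL03}. The second, introduced by Li \cite{Li18}, is attached to a closed point $x$ of an $n$-dimensional complex klt pair $(X,\Delta)$. It is denoted by $\nvol(x,X,\Delta)$, and its rescaling
\[
\theta(x,X,\Delta)=\nvol(x,X,\Delta)/n^n
\]
is called the \emph{volume density}. This paper concerns the comparison of the two invariants in high dimension.

Following Takagi and Yamaguchi \cite{TY}, we write $s(x,X,\Delta)$ for the lower limit of the $F$-signatures of the reductions of $x\in(X,\Delta)$ modulo $p$ (see Definition \ref{def:s}). Carvajal-Rojas, Schwede and Tucker \cite[Question 5.9]{CRST} asked whether it is positive. After the case of pure subrings of regular rings \cite{TY} and further cases due to Liu and Pande \cite{LiuPande}, the question was settled by Ajit and Apsley \cite{AA} and by Luo and Polstra \cite{LuoPolstra}. It remains to find out how large $s(x,X,\Delta)$ has to be. The expected answer is the following, with equality for finite quotient singularities.

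\begin{conj}[{Zhuang \cite[Conjecture 6.15]{ZhuangSurvey}}]\label{conj:Z}
For every complex klt singularity, $s(x,X,\Delta)\ge\theta(x,X,\Delta)$.
\end{conj}

The closest earlier result is due to Trung and Truong \cite[Corollary B]{TT}, who showed that
\begin{equation}\label{eq:TT}
\frac{1}{n!}\,\theta(x,X,\Delta)\le s(x,X,\Delta)\le\frac{n^n}{n!}\,\theta(x,X,\Delta).
\end{equation}
The constant on the right is exponential in $n$, whereas the one on the left is factorial. Our main result reduces the loss on the left to an exponential one, whose base depends only on the complexity of a torus action.

\begin{thm}[Theorem \ref{thm:main}, Proposition \ref{prop:tau}]\label{thm:intro}
Let $(X,\Delta)$ be an $n$-dimensional affine klt pair over $\C$. Suppose that a torus of dimension $n-k$ acts faithfully on $(X,\Delta)$ and fixes a closed point $x$. Then
\[
s(x,X,\Delta)\ge\frac{(n-1)!}{(2n-1)!}\cdot\frac{\nvol(x,X,\Delta)}{(k+1)^n}
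\ge\left(\frac{e}{4(k+1)}\right)^{n}\theta(x,X,\Delta).
\]
\end{thm}

No stability is assumed, and the quotient by the torus is arbitrary. The singularity need not even have a symmetry of its own, because every klt singularity degenerates canonically to a K-polystable Fano cone with the same normalized volume.

\begin{cor}[Corollary \ref{cor:deg}]
Let $x\in X$ be an $n$-dimensional complex klt singularity whose K-polystable degeneration has a faithful action of an $(n-k)$-dimensional torus fixing the vertex. Then
\[
\frac{e}{4(k+1)}\,\theta(x,X)^{1/n}\le s(x,X)^{1/n}\le e\,\theta(x,X)^{1/n}.
\]
\end{cor}

These results fall short of Conjecture \ref{conj:Z}, which we do not prove even for $k=0$. The bound in Theorem \ref{thm:intro} is at least $(n/(4k+4))^n$ times the lower bound in \eqref{eq:TT}. The gain is superexponential when $k=o(n)$, and there is none when $k$ is close to $n$.

The proof of Theorem \ref{thm:intro} has two ingredients. The first is an Izumi type inequality in characteristic $p$ (Proposition \ref{prop:izumi}). On a $d$-dimensional singularity, a single valuation $w$ that nearly minimizes the normalized volume detects Frobenius splittings: an element $f$ splits off the $q$-th power map as soon as $w(f)$ is a little less than $qA(w)/d$, where $A(w)$ is the log discrepancy. This is an analog of an inequality of Zhuang for log canonical thresholds \cite{ZhuangBdd}. Its proof adapts the argument used for cones in \cite[Theorem C]{TT}, and its application relies on the main theorem of \cite{TT}. We use it on the quotient of $X$ by the subtorus that preserves a volume form. This quotient has dimension at most $k+1$, however large $n$ may be.

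The second ingredient is a count of pairs. The torus weights and a flag refining $w$ define a Newton--Okounkov cone $C\subseteq\R^n$, in the sense of \cite{LM09}, \cite{KK12}. If $b\in C$ comes from invariant functions on which $w$ is small, then each decomposition $b=\gamma+\gamma'$ in $C$ produces a free summand. Hence the $F$-signature is at least the volume of $C\cap(b-C)$. We twist $w$ by a coweight until the barycenter of a cross-section of $C$ has weight zero, as in the volume minimization of Martelli, Sparks and Yau \cite{MSY}. An averaging argument of Stein \cite{Stein} and Milman--Pajor \cite{MP} then compares this volume with the normalized volume of the twisted valuation.

The constant that the proof actually yields is a convex geometric one, denoted by $\tau_n$ (Definition \ref{def:tau}), and it is optimal for $k=0$. To describe it, set
\[
\kappa_d=\inf_K\frac{\vol(K\cap-K)}{\vol(K)},
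\]
where $K\subseteq\R^d$ runs through the convex bodies with barycenter $0$.

\begin{thm}[Theorem \ref{thm:toric}]\label{thm:intro2}
For $n\ge2$, the infimum of $s/\nvol$ over the fixed points of $n$-dimensional toric klt pairs equals $\tau_n$, and
\[
\frac{\kappa_{n-1}}{2^{n-1}\,n!}\le\tau_n\le\frac{\kappa_{n-1}}{2^{n-1}\,(n-1)!}.
\]
\end{thm}

In particular, the toric case of Conjecture \ref{conj:Z} would imply that $\kappa_d^{1/d}$ tends to $2/e$. This is the value predicted by the classical conjecture that the simplex is the least symmetric convex body (see \cite{FR}, \cite{Gru}, \cite{HSTV}). The two toric invariants have been studied separately by convex methods in \cite{Singh05}, \cite{VK} and \cite{MS}.

\section{Preliminaries}

\subsection{Normalized volume}
A \emph{pair} $(X,\Delta)$ consists of a normal variety $X$ over an algebraically closed field and an effective $\Q$-Weil divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier. Locally there are an integer $N\ge1$ and a rational $N$-canonical form $\Omega$ with $\Div\Omega=-N\Delta$. We call $\Omega$ a \emph{volume form} of the pair.

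By a divisorial valuation we mean $w=c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor on a normal birational model. We set
\[
A_\Omega(w)=c\left(1+\frac{\ord_E\Omega}{N}\right).
\]
This number depends only on the function field and on $\Omega$. If $w$ has a center on $X$, it is the log discrepancy of $w$ with respect to $(X,\Delta)$. The pair is klt if $A_\Omega(w)>0$ for all such $w$.

Let $x\in X$ be a closed point, let $n=\dim X\ge1$, and let $w$ be centered at $x$. We write
\[
\ba_t(w)=\{f\in\sO_{X,x}\mid w(f)\ge t\},\qquad
\vol(w)=\lim_{t\to\infty}\frac{n!}{t^n}\,\ell(\sO_{X,x}/\ba_t(w)).
\]
In any characteristic, a graded family $(\bb_j)$ of $\m_x$-primary ideals satisfies
\begin{equation}\label{eq:volmult}
\lim_{j\to\infty}\frac{e(\bb_j)}{j^n}=\lim_{j\to\infty}\frac{n!}{j^n}\,\ell(\sO_{X,x}/\bb_j),
\end{equation}
where $e(-)$ is the Hilbert--Samuel multiplicity (see \cite{LM09}, \cite{Cutkosky13}).

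\begin{defn}[\cite{Li18}]
The \emph{normalized volume} of a complex klt singularity $x\in(X,\Delta)$ is
\[
\nvol(x,X,\Delta)=\inf_w A_\Omega(w)^n\vol(w),
\]
where $w$ runs through the divisorial valuations centered at $x$.
\end{defn}

Allowing all real valuations gives the same infimum by \cite{Liu18}.

\subsection{\texorpdfstring{$F$}{F}-singularities}\label{sec:F}
Let $(B,\n)$ be the local ring at a closed point of a $d$-dimensional pair in characteristic $p>0$. Let $\Gamma$ be its boundary and $\Omega$ an $N$-canonical volume form, and assume that $p\nmid N$. A power $q=p^e>1$ is \emph{admissible} if $N$ divides $q-1$. The letters $q,q',Q$ always denote admissible powers.

Write $\Omega=a\,\omega^{\otimes N}$, where $\omega$ is a nonzero rational $d$-form. With $\mathcal C$ denoting the Cartier operator, we define a $p^{-e}$-linear map on $\Frac B$ by
\begin{equation}\label{eq:Phi}
\Phi^\Omega_q(f)=\mathcal C^e\big(f\,a^{(1-q)/N}\omega\big)\big/\omega.
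\end{equation}
This does not depend on $\omega$, and $\Phi_q^\Omega\circ\Phi^\Omega_{q'}=\Phi^\Omega_{qq'}$. By duality for the Frobenius map, $\Phi_q^\Omega$ generates the $F^e_*B$-module $\Hom_B(F^e_*B((q-1)\Gamma),B)$. The splitting ideals of the pair are therefore
\[
I_q=I_q(B,\Gamma)=\{f\in B\mid\Phi_q^\Omega(fB)\subseteq\n\}.
\]
We say that $f$ \emph{splits at $q$} if $f\notin I_q$.

\begin{defn}
Suppose that $(B,\Gamma)$ is strongly $F$-regular.
\begin{enumerate}[label=(\roman*)]
\item (\cite{BST12}) The \emph{$F$-signature} is $s(B,\Gamma)=\lim_{q\to\infty}\ell(B/I_q)/q^d\in(0,1]$.
\item The \emph{$F$-pure threshold} of a nonzero proper ideal $\bb$ is the supremum $\fpt(\bb)$ of the numbers $l/(q-1)$ such that $\bb^l\not\subseteq I_q$.
\item (\cite{LLX}, \cite{TT}) The \emph{Frobenius volume} is $\Fvol(B,\Gamma)=\inf_\bb e(\bb)\fpt(\bb)^d$, where $\bb$ runs through the $\n$-primary ideals.
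\end{enumerate}
\end{defn}

If $z$ splits at $q$, then $z^{(q^j-1)/(q-1)}$ splits at $q^j$. Each ratio in (ii) thus occurs for arbitrarily large admissible powers. See \cite[Section 2.1]{TT} for the agreement of (ii) with the other usual definitions.

\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item If $f\in I_q$, then $f^{q'}\in I_{qq'}$.
\item Let $w=\ord_E$ be centered at $\n$. If $f$ splits at $q$, then $w(f)\le(q-1)A_\Omega(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $h\in B$ we have $\Phi^\Omega_{qq'}(f^{q'}h)=\Phi^\Omega_q(f\,\Phi^\Omega_{q'}(h))\in\n$.

(2) Choose $\omega$ with a simple pole along $E$, so that $w(a)=NA_\Omega(w)$. Suppose that $w(f)>(q-1)A_\Omega(w)$, and let $h\in B$. The form $fh\,a^{(1-q)/N}\omega$ is regular at the generic point of $E$, and so is its image under $\mathcal C^e$. Hence $w(\Phi_q^\Omega(fh))>0$, which means that $f\in I_q$.
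\end{proof}

We now return to a complex klt singularity $x\in(X,\Delta)$. Choose a model over a finitely generated $\Z$-subalgebra $\Lambda\subseteq\C$ in which $x$ extends to a section. A subscript $\mu$ indicates the geometric fiber over a closed point $\mu\in\Spec\Lambda$. A statement holds for \emph{general} $\mu$ if it holds at all closed points of a dense open subset. For general $\mu$, the pair $(\sO_{X_\mu,x_\mu},\Delta_\mu)$ is strongly $F$-regular \cite{Takagi04}.

\begin{defn}[cf.~\cite{TY}]\label{def:s}
We set
\[
s(x,X,\Delta)=\sup_U\inf_{\mu\in U}s(\sO_{X_\mu,x_\mu},\Delta_\mu),
\]
where $U$ ranges over the sufficiently small dense open subsets of $\Spec\Lambda$ and $\mu$ over the closed points of $U$. We omit $\Delta$ when it is zero.
\end{defn}

Enlarging $\Lambda$ does not change this number, by Chevalley's theorem. For $\Delta=0$ it agrees with the definition in \cite{TY}, which uses fibers over finite fields, by \cite[Theorem 5.6]{Yao06}. We will use the following theorem, conjectured in \cite{LLX}.

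\begin{thm}[{\cite[Theorem A]{TT}}]\label{thm:TT}
Let $x\in(X,\Delta)$ be a complex klt singularity of positive dimension, and let $\epsilon>0$. Then, for general $\mu$,
\[
\big|\Fvol(\sO_{X_\mu,x_\mu},\Delta_\mu)-\nvol(x,X,\Delta)\big|<\epsilon.
\]
\end{thm}

\subsection{Convex cones}
In this subsection, a \emph{cone} is a closed convex cone $C\subseteq\R^n$ with nonempty interior. For $b\in C$, set
\[
V_C(b)=\vol\big(C\cap(b-C)\big).
\]
This is the convolution of the indicator function of $C$ with itself (cf.~\cite{Klartag}). If $C$ contains a line, then $V_C$ is infinite on $\Int C$. For $b\in\Int C$ and $0\ne z\in C$, we have
\begin{equation}\label{eq:growth}
\lim_{t\to\infty}V_C(b+tz)=\infty,
\end{equation}
because $C\cap(b+tz-C)$ contains $\big(C\cap(b-C)\big)+[0,t]z$.

Suppose that $C$ contains no line. A linear form $\zeta$ is called \emph{positive} if $\zeta>0$ on $C\setminus\{0\}$. For such $\zeta$, set
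\[
\phi_C(\zeta)=\int_Ce^{-\zeta(y)}\,dy=n!\vol\{y\in C\mid\zeta(y)\le1\},
\]
and let $b(\zeta)\in\Int C$ be the barycenter of $C\cap\{\zeta=1\}$. The function $\phi_C$ is smooth and convex, and it tends to infinity at the boundary of the dual cone. Moreover,
\begin{equation}\label{eq:grad}
-\nabla\phi_C(\zeta)=\int_Cy\,e^{-\zeta(y)}\,dy=n\,\phi_C(\zeta)\,b(\zeta).
\end{equation}

\begin{defn}\label{def:tau}
We define $\tau_n$ to be the infimum of $V_C(b(\zeta))/\phi_C(\zeta)$ over all cones $C\subseteq\R^n$ containing no line and all positive forms $\zeta$.
\end{defn}

The next proposition is a version for cones of the averaging argument in \cite{Stein} and \cite{MP}.

\begin{prop}\label{prop:tau}
We have $\displaystyle\tau_n\ge\frac{(n-1)!}{(2n-1)!}\ge\left(\frac e{4n}\right)^n$.
\end{prop}

\begin{proof}
Let $b=b(\zeta)$. The Brunn--Minkowski inequality shows that $V_C^{1/n}$ is concave on $C$, and it is homogeneous of degree one. Taking a supergradient at $b$, we obtain a linear form $\eta$ with $\eta(b)=1$ such that
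\[
V_C(y)^{1/n}\le V_C(b)^{1/n}\,\eta(y)\qquad(y\in C).
\]
By \eqref{eq:growth}, $\eta$ is positive. Fubini's theorem gives
\[
\phi_C(\eta)^2=\int_CV_C\,e^{-\eta}\le V_C(b)\int_C\eta^ne^{-\eta}
=V_C(b)\,\frac{(2n-1)!}{(n-1)!}\,\phi_C(\eta).
\]
By \eqref{eq:grad}, $\zeta$ is a critical point of the convex function $\phi_C$ on the set of positive forms taking the value $1$ at $b$. Hence $\phi_C(\zeta)\le\phi_C(\eta)$, and the first inequality follows. For the second, note that
\[
\frac{(2n-1)!}{(n-1)!\,n^n}=\prod_{j=0}^{n-1}\Big(1+\frac jn\Big)
\le\exp\Big(n\int_0^1\log(1+t)\,dt\Big)=\Big(\frac4e\Big)^n.\qedhere
\]
\end{proof}

In the application, $V_C$ is under control only along a subspace. This turns out to be enough.

\begin{lem}\label{lem:slice}
Let $C\subseteq\R^n$ be a cone, $H$ a linear subspace meeting $\Int C$, and $\zeta_0$ a linear form on $H$. Suppose that there is a real number $\sigma$ such that
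\[
V_C(b)\le\sigma\quad\text{for all $b\in H\cap\Int C$ with $\zeta_0(b)<1$.}
\]
Then $C$ contains no line, and $\zeta_0$ extends to a positive form $\zeta$ on $\R^n$ with $\tau_n\phi_C(\zeta)\le\sigma$.
\end{lem}

\begin{proof}
By scaling, we find $b_0\in H\cap\Int C$ with $\zeta_0(b_0)<1$. Since $V_C(b_0)$ is finite, $C$ contains no line. If $0\ne z\in C\cap H$ and $\zeta_0(z)\le0$, then $V_C(b_0+tz)\le\sigma$ for all $t\ge0$, contrary to \eqref{eq:growth}. Thus $\zeta_0>0$ on $(C\cap H)\setminus\{0\}$.

Separating a compact cross-section of $C$ from the subspace $\ker\zeta_0$, we obtain a positive form that vanishes on $\ker\zeta_0$. A positive multiple of it extends $\zeta_0$. The set of positive extensions of $\zeta_0$ is therefore nonempty. It is bounded, because all of them take the same value at the interior point $b_0$. Since $\phi_C$ tends to infinity at the boundary of the dual cone, it attains its minimum on this set, say at $\zeta$.

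The gradient of $\phi_C$ at $\zeta$ is annihilated by every form vanishing on $H$. By \eqref{eq:grad}, this means that $b(\zeta)\in H$. We may now apply the hypothesis to $t\,b(\zeta)$ for $0<t<1$. Letting $t\to1$, we get $\tau_n\phi_C(\zeta)\le V_C(b(\zeta))\le\sigma$.
\end{proof}

\section{An Izumi type inequality for Frobenius splittings}

In this section, we show that a valuation of almost minimal normalized volume gives a sufficient condition for an element to split. The ideals used in the proof are modeled on those in \cite[Theorem C]{TT}, where $w$ is the degree valuation of a cone and the conclusion is a bound for Pande's $F$-alpha invariant \cite{Pande23}.

\begin{prop}\label{prop:izumi}
Let $d\ge1$ and $0<\lambda<1/d$. There exists $\epsilon\in(0,1)$, depending only on $d$ and $\lambda$, with the following property. Let $(B,\Gamma)$ be a $d$-dimensional strongly $F$-regular pair as in Section \ref{sec:F}, and let $w=\ord_E$ be a valuation centered at $\n$ such that
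\[
\Fvol(B,\Gamma)\ge(1-\epsilon)A_\Omega(w)^d\vol(w).
\]
Then, for every admissible $q$, every nonzero $f\in B$ with $w(f)\le\lambda qA_\Omega(w)$ splits at $q$.
\end{prop}

\begin{proof}
Since $d\lambda<1$, we can fix $t>0$ with $(1+t\lambda)^d<1+t$. Choose $\epsilon>0$ so that
\[
\frac{(1+t\lambda)^d}{1+t}<1-\epsilon.
\]
Write $A=A_\Omega(w)$ and $\ba_y=\ba_y(w)$. We have $A>0$ by strong $F$-regularity and Lemma \ref{lem:basic} (2), and $\vol(w)>0$ by Izumi's theorem.

Suppose that $f\in I_q$ and $c:=w(f)\le\lambda qA$. Units split at $q$, so $c>0$. Put $h=(1+t)c$ and consider the graded family of $\n$-primary ideals
\[
\bb_j=\sum_{i=0}^jf^i\,\ba_{(j-i)h}\qquad(j\ge1).
\]

We first bound the $F$-pure thresholds. Assume that $\bb_j\not\subseteq I_Q$ for some $Q>q$. As $I_Q$ is an ideal, some product $f^ig$ with $g\in\ba_{(j-i)h}$ splits at $Q$. Lemma \ref{lem:basic} gives
\[
i<Q/q\qquad\text{and}\qquad ic+(j-i)h\le QA.
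\]
Consequently,
\[
jh\le QA+i(h-c)\le QA+\frac Qq\,tc\le QA(1+t\lambda).
\]
We apply this to $\bb_{jl}\supseteq\bb_j^l$. Since the ratios defining $\fpt(\bb_j)$ occur for arbitrarily large $Q$, we obtain
\begin{equation}\label{eq:fpt}
\fpt(\bb_j)\le\frac{A(1+t\lambda)}{jh}.
\end{equation}

Next we bound the colengths. Let $L(y)=\ell(B/\ba_y)$, which is zero for $y\le0$. Since $(\ba_y:f)=\ba_{y-c}$, the nondecreasing function $g(y)=\ell\big(B/(fB+\ba_y)\big)$ equals $L(y)-L(y-c)$. Filtering $B/\bb_j$ by the powers of $f$, we see that
\begin{align*}
\ell(B/\bb_j)\le\sum_{i=1}^jg(ih)
&\le\frac1h\int_0^{(j+1)h}g(y)\,dy\\
&=\frac1h\int_{(j+1)h-c}^{(j+1)h}L(y)\,dy\le\frac{L((j+1)h)}{1+t}.
\end{align*}
By \eqref{eq:volmult}, it follows that $\lim_je(\bb_j)/j^d\le h^d\vol(w)/(1+t)$. Together with \eqref{eq:fpt}, this yields
\[
\Fvol(B,\Gamma)\le\frac{(1+t\lambda)^d}{1+t}\,A^d\vol(w)<(1-\epsilon)A^d\vol(w),
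\]
a contradiction.
\end{proof}

\begin{cor}\label{cor:izumi}
Let $z\in(Z,\Gamma)$ be a complex klt singularity of dimension $d\ge1$, and let $0<\lambda<1/d$. There exists a prime divisor $E$ over $Z$ with center $z$, of log discrepancy $A$, such that the following holds for general $\mu$: for every admissible $q$, every nonzero $f\in\sO_{Z_\mu,z_\mu}$ with $\ord_{E_\mu}(f)\le\lambda qA$ splits at $q$.
\end{cor}

\begin{proof}
Let $\epsilon$ be as in Proposition \ref{prop:izumi}. By the definition of the normalized volume and \eqref{eq:volmult}, we can choose $E$ and an integer $l\ge1$ such that $\ba=\ba_l(\ord_E)$ satisfies
\[
(1-\epsilon)A^d\,e(\ba)/l^d<\nvol(z,Z,\Gamma).
\]
Include in the model the ideal $\ba$ and a resolution on which $E$ appears. For general $\mu$, the divisor $E_\mu$ has center $z_\mu$ and log discrepancy $A$. Moreover, $e(\ba_\mu)=e(\ba)$ and $\ord_{E_\mu}(\ba_\mu)\ge l$, so that $\vol(\ord_{E_\mu})\le e(\ba)/l^d$. By Theorem \ref{thm:TT}, the hypothesis of Proposition \ref{prop:izumi} holds for general $\mu$.
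\end{proof}

\section{\texorpdfstring{$F$}{F}-signature and torus actions}

This section is devoted to the following theorem. Combined with Proposition \ref{prop:tau}, it gives Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be an affine klt pair of dimension $n\ge1$ over $\C$. Suppose that a torus of dimension $n-k$ acts faithfully on $(X,\Delta)$ and fixes a closed point $x$. Then
\[
s(x,X,\Delta)\ge\frac{\tau_n}{(k+1)^n}\,\nvol(x,X,\Delta).
\]
\end{thm}

We begin with a reduction. Choose $N$ such that $N(K_X+\Delta)$ is Cartier. The sections of this divisor form a graded module, so there is a homogeneous section $\Omega$ that generates it at $x$. The zero locus of this section is closed, invariant and disjoint from the closed orbit $\{x\}$. Some invariant function therefore vanishes on it but not at $x$. After inverting that function, $\Omega$ is a volume form on all of $X$. The torus acts on $\Omega$ by a character, and we replace it by the identity component of the kernel. This lowers its dimension by at most one, and puts us in the following setting with $d\le k+1$.

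\begin{setting}\label{sit}
Let $(X=\Spec R,\Delta)$ be an $n$-dimensional klt pair over $\C$. Let $T$ be a torus of dimension $n-d$ that acts faithfully on $X$, fixes a closed point $x$, and preserves an $N$-canonical volume form $\Omega$ of $(X,\Delta)$. Let $M$ be the character lattice of $T$, and write
\[
R=\bigoplus_{m\in M}R_m,\qquad S=R_0,\qquad Z=\Spec S,\qquad L=(\Frac R)^T.
\]
Let $z\in Z$ be the image of $x$. Since $x$ is fixed, $\m_x=\m_z\oplus\bigoplus_{m\ne0}R_m$.

Choose a homomorphism $M\to(\Frac R)^\times$, $m\mapsto\chi^m$, such that $\chi^m$ has weight $m$. Then $R_m\subseteq L\chi^m$, the field $\Frac R$ is the fraction field of the group algebra $L[M]$, and $L$ has transcendence degree $d$. Let $\omega_T$ be the wedge product of the forms $d\chi^m/\chi^m$, where $m$ runs through a basis of $M$. As $\Omega$ is invariant, we can write
\[
\Omega=a\,(\omega_L\wedge\omega_T)^{\otimes N}
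\]
with $a\in L^\times$ and $\omega_L$ a top form of $L$. Set $\Omega_L=a\,\omega_L^{\otimes N}$.
\end{setting}

Let $w$ be a valuation of $L$ with values in $\Q$, either trivial or divisorial, and let $\xi\in\Hom(M,\Q)$. Its \emph{twist} by $\xi$ is the valuation of $\Frac R$ given by
\[
w_\xi\Big(\sum_mf_m\chi^m\Big)=\min_m\big(w(f_m)+\xi(m)\big)\qquad(f_m\in L).
\]
Unless $w$ is trivial and $\xi=0$, the valuation $w_\xi$ is divisorial and
\begin{equation}\label{eq:twist}
A_\Omega(w_\xi)=A_{\Omega_L}(w),
\end{equation}
where the right hand side is read as $0$ for trivial $w$. Indeed, $w_\xi$ is a monomial valuation on the product of a smooth model of $L$ and a smooth complete toric variety. Its log discrepancy is linear in the weights, and the toric boundary divisors contribute zero because $\omega_T$ has simple poles along them.

That reductive quotients of klt singularities are of klt type is known from \cite{BGLM}. We need the particular boundary that comes from $\Omega_L$.

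\begin{lem}\label{lem:quot}
With notation as in Situation \ref{sit}, the following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item $R_m\ne0$ for all $m\in M$. Moreover, $\Frac S=L$ and $d\ge1$.
\item The divisor $\Gamma=-\frac1N\Div_Z\Omega_L$ is effective, and $(Z,\Gamma)$ is klt.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that a nonzero $\xi\in\Hom(M,\Q)$ is nonnegative on all weights of $R$. The twist of the trivial valuation by $\xi$ then has a center on $X$, and its log discrepancy is zero by \eqref{eq:twist}. This is impossible. Hence the weights span $M\otimes\R$ as a cone, so they form a group, which is $M$ by faithfulness.

An element of $L$ is a quotient of two elements of some $R_m$. Multiplying both by a nonzero element of $R_{-m}$ shows that it lies in $\Frac S$. If $d=0$, then $M\ne0$ and $R_mR_{-m}\subseteq\m_z=0$ for $m\ne0$, which is absurd.

(2) The ring $S$ is normal, finitely generated and a direct summand of $R$. Let $D$ be a prime divisor on $Z$. A uniformizer of $\sO_{Z,D}$ is not a unit in $R\otimes_S\sO_{Z,D}$. A minimal prime over it is homogeneous, and defines an invariant prime divisor $D'$ on $X$ dominating $D$. By invariance, $\ord_{D'}=(c\cdot\ord_D)_\xi$ for some integer $c\ge1$ and some $\xi$. Since $\Delta$ is effective, \eqref{eq:twist} gives
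\[
c\,A_{\Omega_L}(\ord_D)=A_\Omega(\ord_{D'})\le1.
\]
Thus $\Gamma$ is effective.

Now let $w=\ord_E$ be a valuation of $L$ with a center on $Z$, and let $f_i\chi^{m_i}$ be homogeneous generators of $R$. If $a_i\ge0$ are integers with $\sum a_im_i=0$, then $\prod f_i^{a_i}\in S$, and hence $\sum a_iw(f_i)\ge0$. By Farkas' lemma, there is $\xi\in\Hom(M,\Q)$ with $w(f_i)+\xi(m_i)\ge0$ for all $i$. Then $w_\xi$ has a center on $X$, so $A_{\Omega_L}(w)=A_\Omega(w_\xi)>0$.
\end{proof}

All the data in Situation \ref{sit}, including the grading, can be reduced modulo $p$. The next lemma transfers splittings from $Z$ to $X$.

\begin{lem}\label{lem:transfer}
With notation as in Situation \ref{sit}, the following holds for general $\mu$ and every admissible $q$. If the weight zero component $g_0$ of $g\in R_\mu$ splits at $q$ for $(\sO_{Z_\mu,z_\mu},\Gamma_\mu)$, then $g$ splits at $q$ for $(\sO_{X_\mu,x_\mu},\Delta_\mu)$.
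\end{lem}

\begin{proof}
We drop the subscript $\mu$. Computing \eqref{eq:Phi} with $\omega=\omega_L\wedge\omega_T$, we find for $f\in L$ that
\[
\Phi_q^\Omega(f\chi^m)=
\begin{cases}
\Phi_q^{\Omega_L}(f)\,\chi^{m/q}&\text{if }m\in qM,\\
0&\text{otherwise.}
\end{cases}
\]
Choose $h\in\sO_{Z,z}$ such that $\Phi_q^{\Omega_L}(g_0h)$ is a unit. Multiplying $h$ by the $q$-th power of its denominator, we may assume that $h\in S$. The element $\Phi_q^\Omega(gh)\in R$ then has weight zero component $\Phi_q^{\Omega_L}(g_0h)\notin\m_z$. Its other components lie in $\m_x$, so it is a unit at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in Situation \ref{sit}. Fix $0<\lambda<1/d$. Since $d\le k+1$, it suffices to prove that
\begin{equation}\label{eq:goal}
s(x,X,\Delta)\ge\tau_n\lambda^n\,\nvol(x,X,\Delta).
\end{equation}
By Lemma \ref{lem:quot}, Corollary \ref{cor:izumi} applies to $z\in(Z,\Gamma)$. Let $E$ be the resulting divisor, and set $w=\ord_E$ and $A=A_{\Omega_L}(w)$.

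Take a resolution $Y\to Z$ on which $E$ appears, a smooth closed point $y$ of $E$, and regular parameters $y_1,\dots,y_d$ at $y$ with $E=\{y_1=0\}$. Sending a function to the lexicographically smallest exponent in its Taylor expansion defines a surjective valuation $\nu\colon L^\times\to\Z^d$ with residue field $\C$. Its first coordinate is $w$. Consider the semigroup
\[
\Sigma=\{(\nu(f),m)\mid f\in L^\times,\ f\chi^m\in R\}\subseteq\Z^d\oplus M\cong\Z^n.
\]
We call $(\nu(f),m)$ the \emph{value} of $f\chi^m$. By Lemma \ref{lem:quot} (1), $\Sigma$ generates the group $\Z^n$ and maps onto $M$. Let $C\subseteq\R^n$ be the closed convex cone spanned by $\Sigma$. Since $C$ maps onto $M\otimes\R$, so does its interior. Hence $H:=\R^d\oplus0$ meets $\Int C$. We denote the first coordinate of $b\in\R^n$ by $b_1$.

\begin{cl}
If $b\in H\cap\Int C$ and $b_1<\lambda A$, then $V_C(b)\le s(x,X,\Delta)$.
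\end{cl}

\begin{proof}[Proof of Claim]
Let $\Sigma'\subseteq\Sigma$ be a finitely generated submonoid that generates the group $\Z^n$, and let $C'$ be its cone. The interior of $C$ is the increasing union of the interiors of a sequence of such cones. It is therefore enough to prove that $V_{C'}(b)\le s(x,X,\Delta)$ whenever $b\in\Int C'$.

Choose homogeneous elements of $R$ whose values generate $\Sigma'$. For each $\gamma\in\Sigma'$, fix a monomial $f_\gamma$ in these elements with value $\gamma$. We enlarge the model so that it includes $Y$, $y$, the parameters $y_i$ and the chosen elements. The same construction then gives a valuation $\nu_\mu$ of the function field of $Z_\mu$, whose first coordinate is $\ord_{E_\mu}$.

For general $\mu$, the chosen elements keep their values. Indeed, a nonzero element of $\sO_{Y,y}$ is a finite sum of distinct monomials in the $y_i$ with unit coefficients, and such an expression spreads out. As values are additive, the reduction $f_{\gamma,\mu}$ has value $\gamma$ for \emph{all} $\gamma\in\Sigma'$. We fix a general $\mu$ for which this holds, together with the conclusions of Corollary \ref{cor:izumi} and Lemma \ref{lem:transfer}.

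There is $\gamma_0\in\Z^n$ with $\gamma_0+(C'\cap\Z^n)\subseteq\Sigma'$ (see \cite[Section 1]{KK12}). For each admissible $q$, choose $b^{(q)}\in\Z^d\oplus0$ at distance at most $d$ from $qb$, and set
\[
G_q=\{\gamma\in\Sigma'\mid b^{(q)}-\gamma\in\Sigma'\}.
\]
If $P$ is a compact subset of the interior of $C'\cap(b-C')$, then $qP\cap\Z^n\subseteq G_q$ for large $q$. Therefore
\begin{equation}\label{eq:count}
\liminf_{q\to\infty}\frac{\#G_q}{q^n}\ge V_{C'}(b).
\end{equation}

Let $q$ be so large that $b^{(q)}_1\le\lambda qA$. We show that every nontrivial linear combination
\[
f=\sum_{\gamma\in G_q}c_\gamma f_{\gamma,\mu}
\]
splits at $q$. Choose a weight $m$ that occurs in it, and let $f^{(m)}$ be the component of $f$ of weight $m$. The terms of $f^{(m)}$ have distinct values, so $f^{(m)}$ is nonzero and its value is some $\gamma\in G_q$. Put $g=f_{b^{(q)}-\gamma,\mu}$, which has weight $-m$. The weight zero component of $fg$ is $f^{(m)}g\in S_\mu$, and it has value $b^{(q)}$. In particular,
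\[
\ord_{E_\mu}(f^{(m)}g)=b^{(q)}_1\le\lambda qA.
\]
By Corollary \ref{cor:izumi}, this component splits at $q$ on $Z_\mu$. By Lemma \ref{lem:transfer}, $fg$ splits at $q$ on $X_\mu$, and hence so does $f$.

It follows that $\ell(\sO_{X_\mu,x_\mu}/I_q)\ge\#G_q$ for all large admissible $q$. By \eqref{eq:count}, we have $s(\sO_{X_\mu,x_\mu},\Delta_\mu)\ge V_{C'}(b)$ for general $\mu$, which proves the claim.
\end{proof}

We now apply Lemma \ref{lem:slice} with $\zeta_0(b)=b_1/(\lambda A)$ and $\sigma=s(x,X,\Delta)\le1$. For $\xi\in\Hom(M,\R)$, let $\zeta_\xi$ be the linear form $(\beta,m)\mapsto\beta_1+\xi(m)$. The extensions of $\zeta_0$ are the forms $\zeta_\xi/(\lambda A)$. The lemma thus provides $\xi^*$ such that $\zeta_{\xi^*}$ is positive on $C$ and
\begin{equation}\label{eq:almost}
\tau_n(\lambda A)^n\phi_C(\zeta_{\xi^*})\le s(x,X,\Delta).
\end{equation}

Let $\xi\in\Hom(M,\Q)$ be close enough to $\xi^*$ that $\zeta_\xi$ is positive. If a homogeneous element of $R$ has value $\gamma$, then $w_\xi$ takes the value $\zeta_\xi(\gamma)$ on it. Nonzero homogeneous elements of $\m_x$ have nonzero values, so $w_\xi$ is centered at $x$.

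The valuation ideals of $w_\xi$ in $R$ are homogeneous. As $\nu$ has residue field $\C$, the dimension of a finite-dimensional subspace of $R_m$ equals the number of values taken on it. Hence
\[
\ell\big(\sO_{X,x}/\ba_t(w_\xi)\big)\le\#\{\gamma\in C\cap\Z^n\mid\zeta_\xi(\gamma)<t\},
\]
and so $\vol(w_\xi)\le\phi_C(\zeta_\xi)$. By \eqref{eq:twist}, the log discrepancy of $w_\xi$ is $A$. Therefore
\[
\nvol(x,X,\Delta)\le A^n\phi_C(\zeta_\xi).
\]
Letting $\xi\to\xi^*$ and using \eqref{eq:almost}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{rem}
If the given torus already preserves a volume form at $x$, then $d=k$, and the proof gives Theorem \ref{thm:main} with $k$ in place of $k+1$.
\end{rem}

We end this section by passing to singularities without a torus action. A \emph{special degeneration} of a klt singularity $x\in X$ is a flat family over $\mathbb A^1$ with a section and with normal $\Q$-Gorenstein total space, which is the product of $x\in X$ with $\mathbb A^1\setminus\{0\}$ away from the origin and has klt central fiber. By \cite{XZ25}, \cite{LX18} and \cite{LWX}, every complex klt singularity is carried by two successive special degenerations to the vertex $x_0$ of a K-polystable Fano cone $X_0$, and $\nvol(x_0,X_0)=\nvol(x,X)$. We call $x_0\in X_0$ its \emph{K-polystable degeneration}.

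\begin{cor}\label{cor:deg}
Let $x\in X$ be an $n$-dimensional complex klt singularity. Suppose that a torus of dimension $n-k$ acts faithfully on its K-polystable degeneration and fixes the vertex. Then
\[
\frac{e}{4(k+1)}\,\theta(x,X)^{1/n}\le s(x,X)^{1/n}\le e\,\theta(x,X)^{1/n}.
\]
\end{cor}

\begin{proof}
The upper bound follows from \eqref{eq:TT} and $n^n/n!\le e^n$. For the lower bound, by Theorem \ref{thm:intro} it is enough to see that $s$ does not increase under a special degeneration.

Reduce the family modulo $p$ at a general point $\mu$. Let $B$ be the local ring of the total space at the marked point of the central fiber $\{t=0\}$, and let $\mathfrak p\subseteq B$ be the ideal of the section. Both $B$ and $B/tB$ are normal, and $B$ is $\Q$-Gorenstein of index prime to $p$. Hence $s(B/tB)\le s(B)$ by \cite[Corollary 1.2]{Taylor20}. Free summands persist under localization, so $s(B)\le s(B_{\mathfrak p})$. Finally, $B_{\mathfrak p}$ is a flat local extension of $\sO_{X_\mu,x_\mu}$ whose closed fiber is a field, and the two rings have the same $F$-signature by \cite[Theorem 5.6]{Yao06}.
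\end{proof}

\section{The toric case and symmetry of convex bodies}

In this section, we show that Theorem \ref{thm:main} is sharp for $k=0$, and we identify the convex geometric content of Conjecture \ref{conj:Z}. Throughout, $n\ge2$.

Let $K\subseteq\R^{n-1}$ be a convex body with barycenter $0$. Let $C_K$ be the cone over $K\times\{1\}$, let $\zeta$ be the last coordinate, and let $b=b(\zeta)=(0,1)$. Then
\begin{equation}\label{eq:K}
\phi_{C_K}(\zeta)=(n-1)!\vol(K),\qquad
V_{C_K}(b)=\int_0^1\vol\big(tK\cap(t-1)K\big)\,dt.
\end{equation}
Every pair $(C,\zeta)$ in Definition \ref{def:tau} has this form in suitable linear coordinates, and the ratio $V_C(b(\zeta))/\phi_C(\zeta)$ does not depend on the coordinates.

\begin{thm}\label{thm:toric}
The infimum of $s(x,X,\Delta)/\nvol(x,X,\Delta)$ over the fixed points of $n$-dimensional toric klt pairs equals $\tau_n$. Moreover,
\[
\frac{\kappa_{n-1}}{2^{n-1}\,n!}\le\tau_n\le\frac{\kappa_{n-1}}{2^{n-1}\,(n-1)!}.
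\]
\end{thm}

\begin{proof}
The infimum is at least $\tau_n$ by Theorem \ref{thm:main}. The quantities in \eqref{eq:K} are continuous in $K$, and rational polytopes with barycenter $0$ are dense among convex bodies with barycenter $0$. For the reverse inequality, it thus suffices to realize $V_{C_K}(b)/\phi_{C_K}(\zeta)$ by a toric pair when $K$ is such a polytope.

Write $C=C_K$ and $X=\Spec\C[C\cap\Z^n]$, with fixed point $x$. Let $v_j$ be the primitive inner normals of the facets of $C$, and let $D_j$ be the corresponding divisors. For a small rational number $\delta>0$, set $u=\delta b$ and
\[
\Delta=\sum_j(1-v_j(u))D_j.
\]
Then $(X,\Delta)$ is a toric klt pair with volume form $\Omega=\chi^{Nu}\omega_T^{\otimes N}$, where $Nu\in\Z^n$.

In characteristic $p$, the map $\Phi_q^\Omega$ sends $\chi^m$ to $\chi^{(m-(q-1)u)/q}$ if this exponent is integral, and to zero otherwise. Hence $I_q$ is a monomial ideal, and $\chi^m$ splits at $q$ if and only if $(q-1)u-m\in C$. This recovers the known formula (cf.~\cite{BST12}, \cite{VK})
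\[
s(x,X,\Delta)=V_C(u)=\delta^nV_C(b).
\]

On the other hand, the normalized volume has a minimizer among real valuations, unique up to scaling (\cite{Blum18}, \cite{XZ21}). It is therefore torus invariant, that is, given by a positive linear form $\eta$. Such a valuation has log discrepancy $\eta(u)$ and volume $\phi_C(\eta)$. By \eqref{eq:grad} and convexity, the minimum is attained at $\zeta$. Thus $\nvol(x,X,\Delta)=\delta^n\phi_C(\zeta)$, which proves the first assertion.

For the second, let $K$ be arbitrary with barycenter $0$. The $(n-1)$-th root of the integrand in \eqref{eq:K} is concave by the Brunn--Minkowski inequality, and it is symmetric under $t\mapsto1-t$. The integrand is therefore largest at $t=1/2$, where it equals $2^{1-n}\vol(K\cap-K)$. For $t\le1/2$ it is at least $(2t)^{n-1}$ times this value. Consequently,
\begin{equation}\label{eq:two}
\frac{\vol(K\cap-K)}{2^{n-1}\,n}\le V_{C_K}(b)\le\frac{\vol(K\cap-K)}{2^{n-1}}.
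\end{equation}
Dividing by $(n-1)!\vol(K)$ and taking the infimum completes the proof.
\end{proof}

A smooth point shows that $\tau_n\le n^{-n}$. Conjecture \ref{conj:Z} for toric pairs of dimension $n$ is therefore equivalent to the equality $\tau_n=n^{-n}$.

\begin{cor}\label{cor:convex}
The following hold.
\begin{enumerate}[label=$(\arabic*)$]
\item If Conjecture \ref{conj:Z} holds for toric pairs of dimension $d+1$, then every convex body $K\subseteq\R^d$ with barycenter $0$ satisfies
\[
\vol(K\cap-K)\ge\frac{2^d\,d!}{(d+1)^{d+1}}\vol(K).
\]
\item If the simplex attains $\kappa_{n-1}$, then in the setting of Theorem \ref{thm:main},
\[
s(x,X,\Delta)\ge\frac{\theta(x,X,\Delta)}{n\,(k+1)^n}.
\]
In particular, Conjecture \ref{conj:Z} then holds for $n$-dimensional toric pairs up to a factor $n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) This is the upper bound for $\tau_{d+1}$ in Theorem \ref{thm:toric}.

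(2) If $K$ is a simplex, then $C_K$ is an orthant and $V_{C_K}(b)/\phi_{C_K}(\zeta)=n^{-n}$. The hypothesis and \eqref{eq:two} give $\kappa_{n-1}\ge2^{n-1}(n-1)!/n^n$. Hence $\tau_n\ge n^{-n-1}$ by Theorem \ref{thm:toric}, and we apply Theorem \ref{thm:main}.
\end{proof}

The constant in Corollary \ref{cor:convex} (1) is $(2/e)^d$ up to a polynomial factor, which is the rate attained by the simplex \cite{FR}. The inequality of Milman and Pajor \cite{MP} gives $\kappa_d\ge2^{-d}$; see \cite{HSTV} for an improvement. By Theorems \ref{thm:main} and \ref{thm:toric}, every exponential improvement of this bound improves the base $e/4$ in Theorem \ref{thm:intro}, in all complexities at once.

The other loss in Theorem \ref{thm:intro} is the factor $k+1$. This suggests the following weak form of Conjecture \ref{conj:Z}.

\begin{ques}
Is there an absolute constant $c>0$ such that $s(x,X,\Delta)\ge c^n\,\theta(x,X,\Delta)$ for every $n$-dimensional complex klt singularity?
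\end{ques}

\begin{rem}
The factor $k+1$ cannot be removed by sharpening Proposition \ref{prop:izumi}. At a smooth point of dimension $d$, the order of vanishing minimizes the normalized volume and has log discrepancy $d$, while the $q$-th power of a coordinate does not split at $q$. An affirmative answer would have to come from a criterion for most elements to split, rather than all of them.
\end{rem}

\end{document}
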